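# A short proof that polar lattices achieve capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yan, Ling and Wu proved that polar lattices are AWGN-good and that, with discrete Gaussian shaping, they achieve the capacity of the Gaussian channel at every SNR. We give a short, self-contained proof of both theorems, with the same codes, number of levels, error decay and complexity. We view the construction as a single chain of sublattices of index two. One counting lemma along this chain gives both the volume of the lattice and the rate of the code.

## 1. Previous work and what is new

The main results of Liu, Yan, Ling and Wu [1] concern lattices built from $r$ polar codes of length $N$.

* **[1, Theorem 2].** With $r=O(\log N)$ levels, polar lattices are AWGN-good under multistage successive cancellation (SC) decoding.
* **[1, Theorem 7].** With discrete Gaussian shaping and $r=O(\log\log N)$ levels, the rate approaches $\frac12\log(1+\mathrm{SNR})$ at every SNR. The error probability is $O(2^{-N^{\beta'}})$, for any chosen $\beta'<1/2$.

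Their proofs rest on polarization [2, 3], the partition channels of Forney, Trott and Chung [4], the asymmetric-channel theory of Honda and Yamamoto [5], and a mutual-information theorem of Ling and Belfiore [6].

The simplest later treatments that I know each cover part of the result.

* Liu, Yu, Lyu and Bai [7] rederive AWGN-goodness from the generator matrix. They use [4] and the joint scaling theorem of [10].
* Runge, Wiegart, Lentner and Prinz [8] simplify the multilevel rate calculation for a fixed finite input alphabet. They quote the polarization theorem and the error bound for each level, and they do not treat the limit to Gaussian capacity.
* Campello, Dadush and Ling [9] give a short proof that AWGN-good lattices achieve capacity under dithered shaping. Their rate is the entropy of a nonuniform input, and they do not construct an efficient encoder.

**What is new here is the proof.** It invokes no coding or polarization theorem, and it makes the following replacements.

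| In [1] | Here |
|---|---|
| Partition channels, asymmetric channels, symmetrization, two-step construction of higher levels | One chain of cosets and one lemma (§3) |
| Channel degradation, carried through the polar transform | A scaling identity and Jensen's inequality (§4) |
| The Ling–Belfiore theorem | Reading off the output density (§5, Step 1) |
| Case analysis for truncating the levels | One use of Gibbs' inequality (§5, Step 2) |
| Pinsker estimates, propagated from level to level | One coupling for all levels (§5, Step 3) |

The polarization estimate is proved in full. Its contraction step is a single use of Cauchy–Schwarz.

Several ingredients are borrowed. The source-coding viewpoint and the recursion are Arıkan's [2]. The shaping rule is from [5], completing the square is as in [6], and the product form of the lattice appears in [7]. Uniform polarization estimates by potential functions are known from [10–12]. The process $1-Z^2$ comes from [13], and the idea of absorbing a constant into an exponent is Tal's [14].

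## 2. The construction and the theorems

Logarithms are binary. Let $\rho_s$ be the density of $\mathcal N(0,s^2I)$, in any dimension. For a lattice coset $C$, put $\rho_s(C)=\sum_{u\in C}\rho_s(u)$, and let $D_{C,s}$ be the law $\rho_s(u)/\rho_s(C)$ on $C$. The flatness factor of a lattice is
$$\epsilon_\Lambda(s)=\max_u\,|\mathrm{vol}(\Lambda)\,\rho_s(u+\Lambda)-1|.$$
A sequence of lattices $L$ is *AWGN-good* if its error probability tends to zero whenever the volume-to-noise ratio $\mathrm{vol}(L)^{2/\dim L}/\sigma^2$ is held fixed above $2\pi e$.

As in [1], start from a self-similar binary partition chain. Fix a lattice $\Lambda\subset\mathbb R^n$ and a map $T$, equal to $2^{1/n}$ times an orthogonal matrix, with $T\Lambda\subset\Lambda$. The basic example is $\Lambda=\mathbb Z$, $T=2$. Fix $0<\beta<1/2$ and put
$$\Lambda_\ell=\eta T^\ell\Lambda,\qquad \Delta=\eta\,2^{r/n},\qquad N=2^m\ge2,\qquad \delta=2^{-N^\beta}.$$
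Thus $\eta$ and $\Delta$ are the scales of the top lattice $\Lambda_0$ and the bottom lattice $\Lambda_r$. They may depend on $N$, subject to $\eta\le1\le\Delta$ and $r=O(\log N)$. Implied constants do not depend on $N$, $\eta$ or $r$.

Signals are $n\times N$ matrices, and $V_j$ denotes column $j$ of $V$. The noise $W$ has independent $\mathcal N(0,\sigma^2)$ entries. Let $P_e(\Lambda_r)$ be the probability that $W_1$ leaves the Voronoi cell of $\Lambda_r$. For each fixed $s$, Poisson summation and the Gaussian tail bound give
$$\epsilon_{\Lambda_0}(s)=O\big(e^{-\Omega(1/\eta^2)}\big),\qquad P_e(\Lambda_r)=O\big(e^{-\Omega(\Delta^2)}\big).\tag{1}$$

### The chain

Let $G=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{\otimes m}$, regarded as an integer matrix with rows $g_i$. Define
$$M_{\ell N+i}=\big(\Lambda_{\ell+1}^{\,i}\times\Lambda_\ell^{\,N-i}\big)G\qquad(0\le\ell<r,\ 0\le i\le N).$$
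Since $G$ is unimodular, this is a chain
$$\Lambda_0^N=M_0\supset M_1\supset\dots\supset M_{rN}=\Lambda_r^N$$
in which every index is two. At *step* $t$, each coset of $M_{t-1}$ splits into two cosets of $M_t$, its *halves*. Multistage SC decoding chooses one half at each step.

To name the halves, choose $a_\ell\in\Lambda_\ell\setminus\Lambda_{\ell+1}$ and put $b_{\ell N+i}=a_\ell g_i$ for $1\le i\le N$. Given a base point $x_0$, each $x\in x_0+M_0$ has unique *digits* $d_t\in\{0,1\}$ such that
$$x\in x_0+d_1b_1+\dots+d_tb_t+M_t\quad\text{for all }t\le rN.$$

Let $V$ be a random signal and $Y$ side information, possibly absent. Given $Y$ and the coset $V+M_{t-1}$, let $p_t$ and $1-p_t$ be the conditional probabilities of its two halves. The Bhattacharyya parameter of step $t$ is
$$Z_t(V|Y)=\mathbb E\,\zeta,\qquad \zeta=2\sqrt{p_t(1-p_t)}.$$
It does not depend on how the halves are named, and translating $V$ does not change it. Call the step *low* if $Z_t\le\delta$ and *high* if $Z_t\ge1-\delta$. We use three elementary facts.

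* **(Z1)** Extra side information cannot increase $Z_t$. This is Jensen's inequality for the concave function $\sqrt{p(1-p)}$.
* **(Z2)** The event that the true half has conditional probability at most $1/2$ has probability at most $Z_t$. Indeed, its conditional probability is $\min(p_t,1-p_t)\le\zeta$, or $1=\zeta$ in a tie.
* **(Z3)** $\mathbb E|1-2p_t|=\mathbb E\sqrt{1-\zeta^2}\le\sqrt{1-Z_t^2}$, by Jensen. At a high step this is at most $\sqrt{2\delta}$.

### The polar lattice

Take $x_0=0$ and define
$$L=\{x\in M_0:\ d_t=0\text{ whenever }Z_t(W)>\delta\}.$$
The steps with $Z_t(W)>\delta$ are *frozen* and the others are *free*. On receiving $y$, the decoder takes digit $0$ at a frozen step. At a free step it takes the half $C$ with the larger $\rho_\sigma(C-y)$. Finally it outputs the point nearest to $y$ in the chosen coset of $\Lambda_r^N$.

Below, $\gamma>0$ is a constant that depends only on $\beta$.

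**Theorem A.** *The set $L$ is a lattice. The decoder errs with probability at most $rN\delta+NP_e(\Lambda_r)$, and*
$$\log\frac{\mathrm{vol}(L)^{2/(nN)}}{2\pi e\sigma^2}\le\frac2n\log\big(1+\epsilon_{\Lambda_0}(\sigma)\big)+O(rN^{-\gamma}).$$
*These lattices are AWGN-good whenever $\epsilon_{\Lambda_0}(\sigma)\to0$ and $NP_e(\Lambda_r)\to0$.*

By (1), the choice $\eta=1/N$, $r=2n\log N$ makes both $\epsilon_{\Lambda_0}(\sigma)$ and $P_e(\Lambda_r)$ of order $O(e^{-N})$. This gives [1, Theorem 2].

### The shaped code

Fix $s>0$ and any coset $A$ of $\Lambda_0$, and take $x_0\in A^N$. Let $X\sim D_{A^N,s}$ be independent of $W$, and put $Y=X+W$. Define
$$\tau^2=s^2+\sigma^2,\qquad \alpha=s^2/\tau^2,\qquad \tilde\sigma=s\sigma/\tau,$$
$$\mathcal I=\{t:\ Z_t(X)\ge1-\delta,\ Z_t(X|Y)\le\delta\},\qquad \mathcal F=\{t:\ Z_t(X|Y)\ge1-\delta\}.$$
The encoder chooses digits in order.

* For $t\in\mathcal I$, the digit $d_t$ is a uniform message bit.
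* For $t\in\mathcal F$, it is a fair bit shared with the decoder.
* Otherwise $d_t=\mathbf 1\{\omega_t<p_t\}$. Here $\omega_t$ is a shared uniform variable on $[0,1]$, and $p_t$ is the probability that digit $t$ of $X$ is $1$ given that its earlier digits are $d_1,\dots,d_{t-1}$.

The digits select a coset $C$ of $\Lambda_r^N$, and the encoder sends a sample from $D_{C,s}$.

At $t\in\mathcal I$, the decoder takes the half $C$ with the larger $\rho_{\tilde\sigma}(C-\alpha y)$. At every other step it repeats the encoder's rule.

**Theorem B.** *Let $s,\sigma>0$ be arbitrary, and suppose $\epsilon=\epsilon_{\Lambda_0}(\tilde\sigma)\le1/2$. The shaped code has rate*
$$\frac{|\mathcal I|}{nN}=\frac12\log\Big(1+\frac{s^2}{\sigma^2}\Big)+O\big(\epsilon+\Delta^{-1}+rN^{-\gamma}\big).$$
*Its average power per dimension is $s^2+O(\epsilon)+o(1)$. Its average error probability is at most $2rN\sqrt\delta$, which is $O(2^{-N^{\beta'}})$ for every $\beta'<\beta$.*

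Take $\eta=1/\log N$ and $r=\lceil2n\log\log N\rceil$. Then $\epsilon\to0$ and $\Delta\ge\log N$, so the rate tends to capacity at every SNR. This gives [1, Theorem 7]. To meet a strict average power constraint $P$, let $s^2$ increase slowly to $P$.

In both theorems, encoding and decoding take $O(rN\log N)$ operations. As usual we count real arithmetic, and evaluating or sampling a Gaussian on a coset in the fixed dimension $n$, at unit cost. In Theorem B any prescribed gap to capacity is attained with $\eta$ and $r$ fixed, at cost $O(N\log N)$.

### These are the codes of [1]

Step 1 of §3 shows that knowing $X+M_{\ell N+i}$ amounts to knowing the earlier levels and the first $i$ polar-transformed bits of the current level. So $\mathcal I$ and $\mathcal F$ are the information and frozen sets of [1]. The proof of Theorem B works for any naming of the halves, so it covers the labelling with or without carries.

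For $L$, send a uniform element of $\Lambda_\ell^N/\Lambda_{\ell+1}^N$. The output modulo $\Lambda_{\ell+1}^N$ reveals $W+\Lambda_\ell^N$ and nothing more about $W$. Given the output, the $M_{\ell N+i}$-cosets of the input and of the noise determine each other. Thus $Z_{\ell N+i}(W)$ is the parameter of the $i$th bit-channel of the $\Lambda_\ell/\Lambda_{\ell+1}$ channel, and $L$ is the Construction D lattice of [1]. In particular, the algorithms of [1, 15] for computing the index sets apply unchanged.

## 3. The counting lemma

**Lemma.** *Let the pairs $(V_j,Y_j)$, $1\le j\le N$, be i.i.d. with any law. All but $O(rN^{1-\gamma})$ steps are low or high for $(V|Y)$. The number of high steps is*
$$N\,H(V_1+\Lambda_r\mid V_1+\Lambda_0,\,Y_1)+O(rN^{1-\gamma}).$$
*Here $\gamma>0$ and the implied constants depend only on $\beta$.*

**Proof.**

*Step 1: each level is Arıkan's recursion.* Fix $\ell$. Put $S_j=(V_j+\Lambda_\ell,Y_j)$, and let the bit $B_j$ say which of the two $\Lambda_{\ell+1}$-cosets in $V_j+\Lambda_\ell$ contains $V_j$. Put $U=BG \bmod 2$.

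Since $G^{-1}\equiv G\pmod 2$, two points of one coset of $\Lambda_\ell^N$ are congruent modulo $M_{\ell N+i}$ exactly when they have the same $U_1,\dots,U_i$. So step $\ell N+i$ is the bit $U_i$ with side information $(U_{<i},S)$.

Call a bit with side information a *source*. Two independent copies $(B',S')$ and $(B'',S'')$ of a source give two new sources:
$$\text{minus: }(B'\oplus B'';\,S',S''),\qquad \text{plus: }(B'';\,S',S'',B'\oplus B'').$$
At length $2N$, let $U'$ and $U''$ be the transforms of the odd and even positions. Then $U_{2i-1}=U_i'\oplus U_i''$ and $U_{2i}=U_i''$. Thus sources $2i-1$ and $2i$ at length $2N$ are the minus and plus of source $i$ at length $N$. A uniformly random step of the level therefore arises from $m$ independent fair choices of minus or plus.

*Step 2: one move.* Let a source have Bhattacharyya parameter $z$, and put $q=1-z^2$. Then
$$z^+=z^2,\quad q^+=q(2-q),\qquad z^-\le z(2-z),\quad q^-\le q^2.\tag{2}$$
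To check this, let $p',\zeta'$ and $p'',\zeta''$ belong to the two copies. Summing over the two values of $B'\oplus B''$ gives
$$z^+=4\,\mathbb E\sqrt{p'(1-p')p''(1-p'')}=z^2,$$
and hence the formula for $q^+$.

The quantity $1-\zeta^2=(1-2p)^2$ is multiplicative under $\oplus$. Hence $z^-=\mathbb E\,\varphi(\zeta',\zeta'')$, where $\varphi(a,b)=\sqrt{a^2+(1-a^2)b^2}$. This function is symmetric and convex in each variable. The chord bound $\varphi(a,b)\le a+(1-a)b$ gives $z^-\le z(2-z)$. Jensen's inequality in each variable gives $z^-\ge\varphi(z,z)$, that is, $q^-\le q^2$.

*Step 3: contraction.* Note that $1\le z+q\le5/4$. By (2) and Cauchy–Schwarz,
$$\begin{aligned}\sqrt{z^+q^+}+\sqrt{z^-q^-}&\le\sqrt{zq}\,\Big(\sqrt{z(2-q)}+\sqrt{q(2-z)}\Big)\\&\le\sqrt{zq}\,\sqrt{(z+q)(4-z-q)}\ \le\ 2\lambda\sqrt{zq},\end{aligned}$$
where $\lambda=\sqrt{55}/8<1$. Let $\mu_k=\min(z,q)$ after $k$ random moves. Since $\max(z,q)\ge1/2$, we have $\min(z,q)\le2zq$. Therefore
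$$\mathbb E\sqrt{\mu_k}\le\sqrt2\,\lambda^k.\tag{3}$$

*Step 4: speed.* By (2), $\mu_{k+1}\le2\mu_k$ always. Call a move *favourable* if it is plus when $z\le q$, or minus when $z>q$. A favourable move gives $\mu_{k+1}\le\mu_k^2$. Moves are favourable independently with probability $1/2$.

Choose $0<\theta<1/2$ with $\frac12-\theta+\log(1-\theta)\ge\beta$. Consider two events:

1. $\mu_k\le2^{-1/\theta}$ for all $\theta m\le k\le m$.
2. At least $(\frac12-\theta)m$ of the moves after time $\lceil\theta m\rceil$ are favourable.

The first fails with probability $O(\lambda^{\theta m})$, by (3), Markov's inequality and a union bound. The second fails with probability $O(e^{-\Omega(m)})$, by Hoeffding's inequality. So both hold except with probability $O(N^{-\gamma})$, for some $\gamma=\gamma(\beta)>0$.

Suppose both hold. From time $\lceil\theta m\rceil$ on we have $2\mu_k\le\mu_k^{1-\theta}$. Each move thus multiplies $\log(1/\mu_k)$ by at least $1-\theta$, and each favourable move at least doubles it. Hence
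$$\log(1/\mu_m)>2^{(1/2-\theta)m}(1-\theta)^m\ge N^\beta.$$
So either $z<\delta$ or $1-z\le q<\delta$. Summing over the $r$ levels proves the first claim.

*Step 5: counting.* Let $h_2$ be the binary entropy function. The chain rule gives
$$\sum_{t=1}^{rN}\mathbb E\,h_2(p_t)=H(V+M_{rN}\mid V+M_0,Y)=N\,H(V_1+\Lambda_r\mid V_1+\Lambda_0,Y_1).$$
By concavity of $h_2$ and of the logarithm,
$$1-|1-2p|\le h_2(p)\le2\log\big(\sqrt p+\sqrt{1-p}\big)=\log(1+\zeta).$$
So a low step contributes $O(\delta)$ to the sum, and by (Z3) a high step contributes $1-O(\sqrt\delta)$. Each of the remaining $O(rN^{1-\gamma})$ steps contributes between $0$ and $1$. ∎

**Complexity.** Step 1 is also the algorithm. At the start of level $\ell$, define the bits $B_j$ relative to the current point $x_0+\sum_{t\le\ell N}d_tb_t$, so that $U_i=d_{\ell N+i}$. Their $N$ conditional probabilities are ratios of $n$-dimensional Gaussian sums. Bayes' rule gives the probabilities for a minus or plus source from those of its two parents in $O(1)$ operations. So a level costs $O(N\log N)$, and so does the multiplication by $G$ that updates the current point. The total is $O(rN\log N)$.

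## 4. Proof of Theorem A

**Lattice property.** If $V$ and $V'$ are independent, then (Z1) and translation invariance give
$$Z_t(V+V')\ge Z_t(V+V'\mid V')=Z_t(V).$$
Hence $Z_t(W)$ is nondecreasing in $\sigma$. Now $M_{t+N}=TM_t$, and $T^{-1}W$ is white Gaussian noise of smaller variance. So
$$Z_{t+N}(W)=Z_t(T^{-1}W)\le Z_t(W).$$
Among the steps $i,\ N+i,\ 2N+i,\dots$, the frozen ones therefore form an initial segment, say of length $\ell_i$. This says that the component codes are nested. The digits at these steps expand column $i$ of $xG^{-1}$ in terms of $a_0,a_1,\dots$. Consequently
$$L=(\Lambda_{\ell_1}\times\dots\times\Lambda_{\ell_N})\,G,\tag{4}$$
which is a lattice.

**Error probability.** Given any lattice coset containing $W$, the conditional law of $W$ is proportional to $\rho_\sigma$. A decoder that is correct before a free step $t$ knows $W+M_{t-1}$, and it chooses the more likely half. By (Z2), its first error occurs at that step with probability at most $\delta$. No first error occurs at a frozen step. The final rounding adds at most $NP_e(\Lambda_r)$.

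**Volume.** Each frozen step doubles the volume. The Lemma with $V=W$ gives
$$\tfrac1N\log\mathrm{vol}(L)\le\log\mathrm{vol}(\Lambda_0)+H(W_1\mid W_1+\Lambda_0)+O(rN^{-\gamma}).$$
The entropy here is discrete, and
$$H(W_1\mid W_1+\Lambda_0)=\mathbb E\log\frac{\rho_\sigma(W_1+\Lambda_0)}{\rho_\sigma(W_1)}\le\log\frac{1+\epsilon_{\Lambda_0}(\sigma)}{\mathrm{vol}(\Lambda_0)}+\frac n2\log(2\pi e\sigma^2).$$
This proves the volume bound.

**AWGN-goodness.** By the volume bound, a fixed volume-to-noise ratio above $2\pi e$ corresponds, for large $N$, to a noise variance below $\sigma^2$. By monotonicity the free steps stay low at that variance. So the decoder for that variance obeys the same error bound, which tends to zero. Nearest-point decoding is maximum likelihood and does no worse. ∎

## 5. Proof of Theorem B

*Step 1: the output density.* Completing the square gives
$$\rho_s(x)\,\rho_\sigma(y-x)=\rho_\tau(y)\,\rho_{\tilde\sigma}(x-\alpha y).\tag{5}$$
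So given $Y=y$, the law of $X$ on $A^N$ is proportional to $\rho_{\tilde\sigma}(x-\alpha y)$. At message steps the decoder therefore chooses the more likely half for $(X|Y)$.

Summing (5) over $x\in A$ shows that $Y_1$ has density
$$f(y)=\rho_\tau(y)\,\rho_{\tilde\sigma}(A-\alpha y)/\rho_s(A).$$
The ratio $f/\rho_\tau$ is a constant times a function with values in $[1-\epsilon,1+\epsilon]$, and its mean under $\rho_\tau$ is $1$. Hence
$$\frac{1-\epsilon}{1+\epsilon}\le\frac f{\rho_\tau}\le\frac{1+\epsilon}{1-\epsilon}.\tag{6}$$
Integrating $|y|^2$ and $-\log f$ against $f$ gives $\mathbb E|Y_1|^2=n\tau^2+O(\epsilon)$ and differential entropy $h(Y_1)=\frac n2\log(2\pi e\tau^2)+O(\epsilon)$. Subtracting the same quantities for the noise, we obtain
$$\mathbb E|X_1|^2=ns^2+O(\epsilon),\qquad I(X_1;Y_1)=\frac n2\log\Big(1+\frac{s^2}{\sigma^2}\Big)+O(\epsilon).\tag{7}$$

*Step 2: rate.* Let $\mathcal H$ be the set of high steps for $X$. By (Z1), $\mathcal F\subseteq\mathcal H$. The set $\mathcal H\setminus\mathcal F$ consists of $\mathcal I$ and some steps that are neither low nor high for $(X|Y)$. Apply the Lemma to $X$ with and without $Y$. Since $X_1+\Lambda_0=A$ is constant,
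$$|\mathcal I|=|\mathcal H|-|\mathcal F|+O(rN^{1-\gamma})=N\,I(X_1+\Lambda_r;Y_1)+O(rN^{1-\gamma}).$$
This mutual information differs from $I(X_1;Y_1)$ by at most $H(X_1\mid X_1+\Lambda_r)$.

To bound that entropy, fix a shortest vector in each coset of $\Lambda_r$. Write $X_1=R+\eta T^rK$, where $R$ is the chosen vector of $X_1+\Lambda_r$ and $K\in\Lambda$. Then $|K|\le2|X_1|/\Delta$. Gibbs' inequality, against the law proportional to $2^{-\Delta|k|^2}$, gives
$$H(X_1\mid X_1+\Lambda_r)\le H(K)\le\Delta\,\mathbb E|K|^2+\log\sum_{k\in\Lambda}2^{-\Delta|k|^2}=O(1/\Delta).$$
Together with (7), this proves the rate formula.

*Step 3: error probability.* Give every step an independent uniform variable $\omega_t$, and realize the fair bits on $\mathcal I\cup\mathcal F$ as $\mathbf 1\{\omega_t<1/2\}$. Alongside the real encoder, run an ideal encoder that uses $\mathbf 1\{\omega_t<p_t\}$ at every step. Its output has exactly the law of $X$. Use the same noise in both runs, and the same final sample if their digits agree.

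The runs can first differ only at a step $t\in\mathcal I\cup\mathcal F\subseteq\mathcal H$, and only if $\omega_t$ lies between $1/2$ and the ideal run's $p_t$. By (Z3),
$$\Pr(\text{the runs differ})\le\sum_{t\in\mathcal H}\mathbb E\,|p_t-\tfrac12|\le rN\sqrt\delta.\tag{8}$$

Suppose the runs agree and the decoder errs. Its first error is at some $t\in\mathcal I$, because elsewhere it repeats the encoder's rule. At that step the true half of $X$ has conditional probability at most $1/2$ given $Y$ and $X+M_{t-1}$. By (Z2), applied to the ideal run, this has probability at most $\delta$ for each $t\in\mathcal I$. The total error probability is at most $rN\sqrt\delta+rN\delta\le2rN\sqrt\delta$.

*Step 4: power.* Let $\xi\sim D_{C,s}$, where $C$ is any coset of $\Lambda_r$. By Jensen's inequality,
$$\exp\frac{\mathbb E|\xi|^2}{4s^2}\le\frac{\sum_{u\in C}e^{-|u|^2/4s^2}}{\sum_{u\in C}e^{-|u|^2/2s^2}}\le e^{O(\Delta^2)}.$$
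Here the numerator is $O(1)$ because the points of $C$ are $\Omega(1)$ apart, and the denominator contains a term with $|u|=O(\Delta)$.

So either encoder has conditional power $O(\Delta^2)$, whatever its digits. By (8), their average powers differ by $O(\Delta^2rN\sqrt\delta)$. This is $o(1)$ because $\Delta=N^{O(1)}$. The ideal power is given by (7). ∎

**Remark.** The randomness can be fixed. By Markov's inequality, some choice of the shared variables and sampling seeds has error at most $N^2$ times its mean and power at most $1+1/N$ times its mean, since $N^{-2}+N/(N+1)<1$. This gives a deterministic code with the same asymptotics.

## 6. The lattice underlying the shaped code

Both theorems are now proved. After its Theorem 7, [1] also interprets the code as Gaussian shaping on a coset of a polar lattice for the noise level $\tilde\sigma$. That discussion neglects the $o(N)$ unpolarized steps. Here is a precise version that keeps track of them.

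Take $\eta=1/\log N$ and $r=\lceil2n\log\log N\rceil$. Let $\tilde W$ be white Gaussian noise of variance $\tilde\sigma^2$. Define $L(z)$ by freezing the steps with $Z_t(\tilde W)>z$. By §4 it is a lattice of the form (4). Thresholds near $1$ were used for quantization in [16].

**Proposition.** *There is a constant $\kappa\ge1$ such that, for large $N$, the lattices $L_1=L(\kappa\delta)\subseteq L_2=L(1-\delta/\kappa)$ have the following properties.*

1. *$L_1$ is AWGN-good and has index $2^{o(N)}$ in $L_2$.*
2. *Every message step is free in $L_1$, and it is decoded by the rule of $L_1$ applied to $\alpha y$.*
3. *All codewords lie in one coset of $L_2$, determined by the shared bits on $\mathcal F$.*
4. *The codeword is within total variation $rN\sqrt\delta$ of a vector whose law, given its coset $C$ of $L_2$, is $D_{C,s}$.*

**Proof.** For a coset $C$ of $M_0$, let $z_t(C)\in[0,1]$ be the parameter $Z_t$ of the law $D_{C,\tilde\sigma}$. By (5),
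$$Z_t(\tilde W)=\mathbb E\,z_t(\tilde W+M_0),\qquad Z_t(X|Y)=\mathbb E\,z_t(A^N-\alpha Y).$$
Each column of either random coset has density $1+O(1/N)$ relative to the uniform law on $\mathbb R^n/\Lambda_0$. This follows from (6), and from (1) at the widths $\tilde\sigma$ and $\alpha\tau$. The two product densities are therefore within a constant factor $\kappa$. Hence
$$Z_t(\tilde W)\le\kappa Z_t(X|Y),\qquad 1-Z_t(X|Y)\le\kappa\big(1-Z_t(\tilde W)\big).$$

The first inequality gives property 2. The second shows that every frozen step of $L_2$ lies in $\mathcal F$. By (4), the digits at those steps determine the coset modulo $L_2$, which gives property 3. Property 4 is (8).

For property 1, the proof in §4 applies with $\kappa\delta$ in place of $\delta$, since raising the threshold only decreases the volume. The Lemma, with a slightly larger $\beta$, shows that only $o(N)$ steps lie between the two thresholds. ∎
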